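# Transport equations with freezing: all continuous solutions and an exact criterion for uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burdzy and Sylvester proved uniqueness for a system of transport equations with freezing when both initial functions have locally finitely many local extrema. For arbitrary continuous data, we describe all solutions in their class and give a necessary and sufficient condition for uniqueness. In particular, uniqueness holds for all $C^1$ data and for generic continuous data, but fails for some Lipschitz data. A one-sided monotonicity condition selects exactly one solution for all continuous data. The resulting flow extends to locally integrable data.

## 1. The problem and previous results

Let $I=\mathbb R$ or $I=[a_1,a_2]$, and let $Q=I\times[0,\infty)$. If $I=\mathbb R$, all references to $a_1,a_2$ are to be ignored. We study
$$
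v_t=-v_x\mathbf 1_{\{v>w\}},\qquad w_t=w_x\mathbf 1_{\{v>w\}},\qquad v\ge w,\qquad v=w\ \text{ on }\partial I .
$$
The system comes from a model of pinned billiard balls [BHS, BO].

Data $U_0=(v_0,w_0)$ are *admissible* if they are continuous, $v_0\ge w_0$, and $v_0=w_0$ on $\partial I$. A point of $Q$ is *liquid* if $v>w$ there, and *frozen* otherwise. In $I\times(0,\infty)$, with its relative topology, let $L$ be the set of liquid points and $F$ the interior of the set of frozen points.

**Definition.** A *solution* is a continuous pair $U=(v,w)$ on $Q$ with $U(\cdot,0)=U_0$, $v\ge w$, and $v=w$ on $\partial I$, that has the following two properties.

**(E)** In $L$, $v$ is locally constant in the direction $(1,1)$ and $w$ is locally constant in the direction $(-1,1)$. In $F$, both are locally constant in $t$.

**(C)** Every point has a backward $v$-characteristic. This is a Lipschitz curve $x=\chi(t)$ with $0\le\chi'\le1$, on which $v$ is constant, and which runs backward in time until it reaches $t=0$ or $x=a_1$. Every point likewise has a backward $w$-characteristic, with $-1\le\chi'\le0$, reaching $t=0$ or $x=a_2$. These curves satisfy $|\chi'|=1$ in $L$ and $\chi'=0$ in $F$.

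A *BS solution* is a solution that also satisfies the thawing condition:

**(T)** If $s\ge0$ and $v(y,s)>w(z,s)$ for all $y<z$ in an interval $(x_1,x_2)\subset I$, then the open triangle $\{t>s,\ x_1+(t-s)<x<x_2-(t-s)\}$ is liquid.

This is the uniqueness class of Burdzy and Sylvester [BS]. Their thawing condition says that if a strictly liquid continuation exists in the triangle, then the solution must equal it. Such a continuation is necessarily given by free transport, so their condition is (T).

The best previous results I know for this problem are in [BS].

* **Existence** [BS, Theorem 2.3]. For all admissible data there is a continuous pair satisfying the constraints, (E) and (T). Property (C) is not asserted.
* **Uniqueness** [BS, Theorem 2.6]. If both $v_0$ and $w_0$ have finitely many local extrema in every bounded interval, there is exactly one BS solution.

The second hypothesis excludes many $C^\infty$ data, including all data that are constant on some interval. Discontinuous data are left open in [BS, Remark 2.4(ii)].

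There are two related general theories. Després, Lagoutière and Seguin [DLS] prove $L^2$ well-posedness on the whole space for Friedrichs systems with convex constraints; see also [BMS]. Their definition of solution includes entropy inequalities, which are not among the conditions above, so it does not decide uniqueness of BS solutions. Comparison theorems for systems with interconnected obstacles, such as [DHM], assume that there is no loop of zero switching cost. That assumption fails for the constraint $v\ge w$.

## 2. New results

We say that a pair satisfies **(M)** in a set $\Omega\subset Q$ if $v$ is nondecreasing along every segment in $\Omega$ of direction $(1,1)$, and $w$ is nonincreasing along every segment in $\Omega$ of direction $(-1,1)$.

The following objects depend only on the data.

* $G$ is the set of points of $I\setminus\partial I$ having a neighbourhood in which $v_0(y)>w_0(z)$ whenever $y<z$. It is open and contains $\{v_0>w_0\}$.
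* We write $x\to y$, and call this a *move*, if
$$
x<y\ \text{ and }\ v_0<v_0(x)\text{ on }(x,y],\qquad\text{or}\qquad y<x\ \text{ and }\ w_0>w_0(x)\text{ on }[y,x).
$$
* A *delay function* is an upper semicontinuous $\theta:I\to[0,\infty]$ that vanishes on $\{v_0>w_0\}$ and satisfies
$$
\theta(y)<\theta(x)+|x-y|\qquad\text{whenever }x\to y\text{ and }\theta(x)<\infty. \tag{1}
$$

For an upper semicontinuous $\theta\ge0$, let $K_\theta$ be the closed set $\{(x,t)\in Q:t\le\theta(x)\}$.

**Theorem 1 (all solutions).** Let $U_0$ be any admissible data.

1. For each delay function $\theta$ there is exactly one solution $U^\theta$ that equals $U_0(x)$ on $K_\theta$ and satisfies (M) in $Q\setminus K_\theta$.
2. Every solution is of this form.
3. $U^\theta$ is a BS solution if and only if $\theta=0$ on $G$.

Taking $\theta\equiv0$, we see that **for all admissible data there is exactly one solution satisfying (M) in $Q$, and it is a BS solution.** We call it the *canonical solution*.

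With $\inf\emptyset=\infty$, define
$$
\Theta(y)=\inf\Big\{\sum_{i=1}^n|x_i-x_{i-1}|:\ n\ge0,\ x_0\in G,\ x_0\to x_1\to\dots\to x_n=y\Big\}.
$$
Call $x$ a *point of increase* if $v_0(y)\le w_0(z)$ for all $y\le x\le z$ in $I$ sufficiently close to $x$.

**Theorem 2 (exact criterion).** Admissible data have a unique BS solution if and only if every $x$ with $\Theta(x)>0$ is a point of increase. Otherwise they have a continuum of BS solutions.

**Corollary 3.** The BS solution is unique in each of the following cases.

(a) The set of contact values $\{v_0(x):v_0(x)=w_0(x)\}$ has empty interior. This covers all admissible data with $v_0>w_0$ off $\partial I$, which form a dense $G_\delta$ set for locally uniform convergence.

(b) Every point outside a countable set has a neighbourhood on which at least one of $v_0,w_0$ is $C^1$, nondecreasing, or strictly decreasing.

There are Lipschitz admissible data for which uniqueness fails.

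Case (b) contains [BS, Theorem 2.6], and shows that its hypothesis is needed for only one of the two functions.

The last theorem treats discontinuous data. For compact $I$, the space $L^1_{\rm loc}(I)$ is $L^1(I)$.

**Theorem 4.** Let $v_0\ge w_0$ belong to $L^1_{\rm loc}(I)$. There is exactly one pair $v\ge w$ in $C([0,\infty);L^1_{\rm loc}(I))$ with these initial values such that, for every bounded continuous nondecreasing $\phi$,
$$
\iint_Q(\phi(v)+\phi(w))\psi_t+(\phi(v)-\phi(w))\psi_x=0\quad\text{for all }\psi\in C^1_c(\mathbb R\times(0,\infty)), \tag{W1}
$$
$$
(\partial_t+\partial_x)\phi(v)\ge0\quad\text{in distributions in the interior of }Q. \tag{W2}
$$
For admissible data this pair is the canonical solution. Any two such pairs satisfy
$$
\int_{I\cap[-R,R]}(|v-\tilde v|+|w-\tilde w|)(x,t)\,dx\le\int_{I\cap[-R-t,R+t]}(|v_0-\tilde v_0|+|w_0-\tilde w_0|)\,dx. \tag{2}
$$

The proofs use no result of [BS]. They often use the *mirror symmetry*
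$$
(v,w)(x,t)\mapsto(-w,-v)(-x,t),\qquad I\mapsto-I,
$$
which preserves (E), (C), (T) and (M), and exchanges the two kinds of moves.

## 3. Consequences of backward characteristics

In this section $U$ is any solution. A *wall* is a vertical segment on which $v$ and $w$ equal the same constant. Put
$$
\theta_U(x)=\sup\big(\{0\}\cup\{t>0:\{x\}\times[0,t]\text{ is a wall}\}\big).
$$
By continuity of $U$, the function $\theta_U$ is upper semicontinuous. It vanishes where $v_0>w_0$, and $U(x,t)=U_0(x)$ on $K_{\theta_U}$.

An *inversion at time $t$* is a pair $y<z$ with $w(y,t)>v(z,t)$. Inversions *accumulate at* $(x,t)$ if there are inversions $(y_n,z_n)$ at times $t_n$ such that $y_n$ and $z_n$ tend to $x$ and $t_n$ tends to $t$.

**Lemma 5.**

(a) If $(y,z)$ is an inversion at time $t$ and $0\le s\le t$, there are $y\le y'<z'\le z$ with $w(y',s)=w(y,t)$ and $v(z',s)=v(z,t)$.

(b) If inversions accumulate at $(x,t)$, then $\theta_U(x)\ge t$, and they accumulate at $(x,s)$ for every $s\le t$.

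(c) If $t>0$ and (M) holds near $(x,t)$, inversions do not accumulate at $(x,t)$.

*Proof.* (a) Run backward in time, the $w$-characteristic from $(y,t)$ moves weakly to the right, and the $v$-characteristic from $(z,t)$ moves weakly to the left. They cannot meet, because $v\ge w$. So the first never reaches $a_2$, the second never reaches $a_1$, and both continue to time $0$.

(b) Apply (a) to the accumulating inversions. For $s<t$ this gives inversions accumulating at $(x,s)$. In the limit it also gives $w(x,s)=w(x,t)\ge v(x,t)=v(x,s)$. Hence $\{x\}\times[0,t]$ is a wall.

(c) For $y<z$ near $x$, $s$ near $t$ and $r=(z-y)/2$, (M) gives
$$
w(y,s)\le w(y+r,s-r)\le v(z-r,s-r)\le v(z,s).\qquad\square
$$

**Lemma 6.** Suppose that (M) fails on a closed segment. Then, for all but countably many $b$ in some nonempty open interval, the segment contains a point $(x,t)$ with the following properties: $t>0$, inversions accumulate at $(x,t)$, $v_0(x)=w_0(x)=b$, and
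$$
\text{every neighbourhood of }x\text{ contains }y<z\text{ with }w_0(y)>b>v_0(z). \tag{3}
$$
In particular, every solution $U$ satisfies (M) in $Q\setminus K_{\theta_U}$.

*Proof.* By symmetry we may assume that the segment runs from $P_1$ to $P_2$ in the direction $(1,1)$, and that $v(P_1)>v(P_2)$. Let $v(P_1)>b>v(P_2)$.

Choose $b'\in(b,v(P_1))$, and let $P'$ be the last point of the segment where $v=b'$. By (E), $P'$ is frozen, so $w(P')=b'$. The backward $v$-characteristic from $P_2$ lies on the segment or to its right. At the time of $P'$ it is strictly to the right of $P'$, since it carries a different value. We obtain an inversion with $w>b>v$, located in the rectangle with opposite corners $P_1,P_2$.

For all but countably many $b$, $v$ is not identically $b$ on any subsegment. For such $b$, cut the segment at a point of its middle third where $v\ne b$. Keep the part on which $v$ starts above $b$ and ends below $b$, and repeat. The segments shrink to a point $(x,t)$ with $v(x,t)=b$. This point differs from $P_1$, so $t>0$.

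By the preceding construction, inversions with $w>b>v$ accumulate at $(x,t)$. Lemma 5(b) gives $\theta_U(x)\ge t$, hence $v_0(x)=w_0(x)=b$. Lemma 5(a) gives (3). $\square$

**Lemma 7.** Let $\{y\}\times[s,t]$ be a wall, and let $x<y$. Put
$$
V(r)=\max_{[x,y]}v(\cdot,r),\qquad W(r)=\max_{[x,y]}w(\cdot,r).
$$
Then $W$ is nonincreasing on $[s,t]$, and $V(r)=W(r)$ for $s\le r\le t-(y-x)$.

*Proof.* A backward $w$-characteristic starting in $[x,y]$ either stays in $[x,y]$ or meets the wall. This proves the first claim.

Suppose that $v(z,r)>W(r)$ for some $z\in[x,y]$, with $r$ in the stated range. On the segment from $(z,r)$ to $(y,r+y-z)$ we have $w\le W(r)$. By (E) and continuity, $v$ equals $v(z,r)$ along the whole segment. Its endpoint is then a liquid point of the wall, which is impossible. $\square$

## 4. A comparison principle

Let $\Omega\subset I\times(0,\infty)$ be relatively open. A pair $v\ge w$ of real upper semicontinuous functions is a *subsolution in $\Omega$* if every point of $\Omega$ has a neighbourhood $N$ and a number $r_0>0$ such that, for $(x,t)\in N$ and $0<r\le r_0$,
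$$
w(x,t)\le w(x+r,t-r)\quad\text{if }x+r\in I, \tag{S1}
$$
$$
v(x,t)\le\max\Big\{v(x-r,t-r),\ \max_{0\le s\le r}w(x-s,t-s)\Big\}, \tag{S2}
$$
$$
v(x,t)\le\max_{x-r\le y\le x}v(y,t-r). \tag{S3}
$$
Points outside $Q$ are omitted from the maxima.

A *supersolution* is the mirror image of a subsolution. In particular it is lower semicontinuous, and locally satisfies $v(x,t)\ge v(x-r,t-r)$ if $x-r\in I$.

**Lemma 8.** A solution that satisfies (M) in $\Omega$ is a subsolution and a supersolution in $\Omega$.

*Proof.* By symmetry it suffices to check (S1)–(S3). Inequality (S1) is part of (M).

For (S2), suppose that $b=v(x,t)$ exceeds $w$ on the part of $\{(x-s,t-s):0\le s\le r\}$ lying in $Q$. By (E), this part is liquid and $v=b$ on it. So it does not meet the line $x=a_1$, and $v(x-r,t-r)=b$.

Inequality (S3) follows from (C) unless $x-r<a_1$. In that case, suppose that
$$
v(x,t)>c>\max_{[a_1,x]}v(\cdot,t-r).
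$$
Choose $z\ge x$ with $z>a_1$ and $v(\cdot,t-r)<c$ on $[a_1,z]$. Let $s\in(t-r,t]$ be the first time after $t-r$ at which $\max_{[a_1,z]}v(\cdot,s)=c$. By (C), this maximum is attained only at $a_1$. Since $w(a_1,s)=v(a_1,s)=c$, inversions accumulate at $(a_1,s)$. For small $N$ and $r_0$ this point lies in $\Omega$, contradicting Lemma 5(c). $\square$

Inequalities between pairs are understood componentwise.

**Proposition 9.** Let $\Delta=\{(x,t)\in Q:t\ge s_0,\ |x-x_0|\le t_0-t\}$, and let $\Omega\subset I\times(s_0,\infty)$ be relatively open. Let $U$ be a subsolution and $\tilde U$ a supersolution in $\Omega$, both defined for $t\ge s_0$. If $U\le\tilde U$ on $\Delta\setminus\Omega$, then $U\le\tilde U$ on $\Delta$.

*Proof.* After adding an arbitrarily small constant to both components of $\tilde U$, we may assume that the inequalities on $\Delta\setminus\Omega$ are strict. We show that they are strict on $\Delta$.

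Otherwise, by semicontinuity, there is an earliest point $P=(x,t)\in\Delta$ at which $v\ge\tilde v$ or $w\ge\tilde w$. It lies in $\Omega$. All points used below are close to $P$ and lie in its backward cone, hence in $\Delta$.

*Step 1.* Suppose that $v(P)\ge\tilde v(P)$. For small $r>0$ with $x-r\in I$,
$$
w(x-r,t-r)\le v(x-r,t-r)<\tilde v(x-r,t-r)\le\tilde v(P)\le v(P). \tag{4}
$$
So (S2) forces $w(P)=v(P)$, and therefore $w(P)\ge\tilde w(P)$.

By the mirror argument, $w(P)\ge\tilde w(P)$ implies $\tilde v(P)=\tilde w(P)$ and $v(P)\ge\tilde v(P)$. In either case, then, (4) and its mirror image hold, and
$$
b:=v(P)=w(P)\ \ge\ \tilde b:=\tilde v(P)=\tilde w(P).
$$

*Step 2.* Fix a small $r>0$. For every sufficiently small $h>0$, (S3) gives $y\in[x-h,x]$ with $v(y,t-h)\ge b$.

If $x=a_1$, the point $(y-r,t-h-r)$ is outside $Q$. Otherwise, (4) and upper semicontinuity give $v(y-r,t-h-r)<b$. In both cases (S2) yields
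$$
w(y-s,t-h-s)\ge b\quad\text{for some }y\in[x-h,x],\ s\in[0,r]. \tag{5}
$$
By the mirror argument, for small fixed $r$ and every sufficiently small $h>0$,
$$
\tilde v(z+s,t-h-s)\le\tilde b\quad\text{for some }z\in[x,x+h],\ s\in[0,r]. \tag{6}
$$

*Step 3.* In (5), both $r$ and $h$ can be taken arbitrarily small. After renaming, there are points $(y,t-h)$, with $h>0$ arbitrarily small, such that $x-h\le y\le x$ and $w(y,t-h)\ge b$.

Apply (6), with a fixed small $r$, to such an $h$. Put $d=(z-y)/2\ge0$ and
$$
S=(y+s+d,\ t-h-s-d)=(z+s-d,\ t-h-s-d).
$$
The abscissa of $S$ lies in $[y,z+s]\subset I$. By (S1) and its mirror image,
$$
v(S)\ge w(S)\ge w(y,t-h)\ge b\ge\tilde b\ge\tilde v(z+s,t-h-s)\ge\tilde v(S).
$$
Since $S$ is earlier than $P$, this is a contradiction. $\square$

## 5. Proof of Theorem 1(1)

Uniqueness follows from Lemma 8 and Proposition 9. For existence we use odd–even transposition sorting [Kn] as an approximation scheme, together with the method of half-relaxed limits [BaS]. Write $K=K_\theta$ and $\Omega=Q\setminus K$.

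**The scheme.** For small $\delta>0$, let $K^\delta$ be the set of points of $Q$ within distance $\delta$ of $K$. It contains the strip $t\le\delta$. On $K^\delta$ put $U^\delta(x,t)=U_0(x)$.

Call the remaining points *active*. At an active point, let $v^\delta(x,t)$ be the larger and $w^\delta(x,t)$ the smaller of
$$
v^\delta(x-\delta,t-\delta)\quad\text{and}\quad w^\delta(x+\delta,t-\delta).
$$
If one of these two points is outside $Q$, let both $v^\delta(x,t)$ and $w^\delta(x,t)$ equal the remaining value.

This recursion defines Borel functions $v^\delta\ge w^\delta$, locally bounded uniformly in $\delta$. At an active point, one of the following holds:

(i) $v^\delta(x,t)=v^\delta(x-\delta,t-\delta)$;

(ii) $(x+\delta,t-\delta)$ is active, and $v^\delta(x,t)=w^\delta(x+\delta,t-\delta)\le v^\delta(x,t-2\delta)$;

(iii) $(x+\delta,t-\delta)\in K^\delta$, and $v^\delta(x,t)=w_0(x+\delta)$.

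Define, componentwise,
$$
\overline U(P)=\limsup_{\delta\downarrow0,\ P'\to P}U^\delta(P'),\qquad \underline U(P)=\liminf_{\delta\downarrow0,\ P'\to P}U^\delta(P').
$$
These are upper and lower semicontinuous, respectively.

**Step 1: $\overline U$ is a subsolution and $\underline U$ a supersolution in $\Omega$.** Near a given point of $\Omega$, all points are active when $\delta$ is small, and (iii) does not occur. Start from points realizing the relevant upper limit at $(x,t)$.

* For (S1), iterate $w^\delta(x',t')\le w^\delta(x'+\delta,t'-\delta)$ for a time $r+o(1)$.
* For (S2), follow (i) for a time $r+o(1)$, stopping earlier if (ii) occurs. The starting value then equals a value of $v^\delta$ near $(x-r,t-r)$, or a value of $w^\delta$ near the segment in (S2).
* For (S3), follow the steps $(-\delta,-\delta)$ and $(0,-2\delta)$ supplied by (i) and (ii) for a time $r+o(1)$. The value of $v^\delta$ does not decrease along these steps.

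Passing to the limit gives the three inequalities. The claim for $\underline U$ follows by symmetry.

**Step 2: $\overline U=\underline U=U_0$ on $K$.** Let $P=(x,t)\in K$ and $c>v_0(x)$. From a point $P'=(x',t')$ near $P$, follow the steps (i) and (ii) until the path enters $K^\delta$ or (iii) occurs. Let $x''\in[x'-t',x']$ be its final abscissa. Then
$$
v^\delta(P')\le v_0(x'')\qquad\text{or}\qquad v^\delta(P')\le v_0(x''+\delta).
$$
If $v_0<c$ on $[x-t,x]\cap I$, this gives $\overline v(P)\le c$.

Otherwise, let $y$ be the largest point of $[x-t,x]\cap I$ with $v_0(y)=c$. Then $y\to x$ is a move. By (1), or trivially if $\theta(y)=\infty$,
$$
\theta(y)>t-(x-y).
$$
If the abscissa of the path enters $[y,y+\delta]$, it does so at a time at most $t'-x'+y+\delta$. This is less than $\theta(y)$ when $P'$ is close to $P$ and $\delta$ is small. The path is then in $K^\delta$ and stops. Thus $x''\ge y$, and again $\overline v(P)\le c$.

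Hence $\overline v(P)\le v_0(x)$, and by symmetry $\underline w(P)\ge w_0(x)$. If $v_0(x)=w_0(x)$, this determines all four limits.

If $v_0(x)>w_0(x)$, then $t=0$ and $x\notin\partial I$. Iterating $v^\delta(x',t')\ge v^\delta(x'-\delta,t'-\delta)$ until $K^\delta$ is reached gives $\underline v(P)\ge v_0(x)$. Likewise $\overline w(P)\le w_0(x)$.

**Step 3: the limit satisfies (M), (E) and the boundary condition.** Proposition 9 gives $\overline U\le\underline U$. So $U^\delta$ converges locally uniformly to a continuous pair $U$ with $v\ge w$. This pair equals $U_0$ on $K$, and by (S1) and its mirror image it satisfies (M) in $\Omega$.

At points of $\Omega$ with $x=a_1$, (S2) reads $v\le w$. Together with the mirror statement, this gives the boundary condition.

At active points with $x\pm\delta\in I$, the scheme only permutes two values. Hence, for continuous $\phi$,
$$
\phi(v^\delta(x,t))+\phi(w^\delta(x,t))=\phi(v^\delta(x-\delta,t-\delta))+\phi(w^\delta(x+\delta,t-\delta)).
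$$
Integrate against a test function, move the shifts onto the test function, divide by $\delta$, and let $\delta\downarrow0$. This gives
$$
\partial_t\big(\phi(v)+\phi(w)\big)+\partial_x\big(\phi(v)-\phi(w)\big)=0 \tag{7}
$$
in distributions in $\Omega\cap\{x\notin\partial I\}$.

We have $L\subset\Omega$. In $L$, (S2) and (M) show that $v$ is locally constant in the direction $(1,1)$. The mirror statement holds for $w$.

In $F\cap\Omega$, (7) with $\phi(s)=s$ gives $v_t=w_t=0$. Each vertical half-line meets $K$ in an initial interval, on which $U$ is constant. By continuity, $U$ is locally constant in $t$ throughout $F$. This proves (E).

**Step 4: characteristics.** By symmetry we treat only $v$. Let $Z$ be a level set of $v$. Call a point *terminal* if $t=0$ or $x=a_1$. A *step* goes from $(x,t)\in Z$ to $(x',t')\in Z$, where $t'<t$ and $0\le x-x'\le t-t'$. Two consecutive steps combine into one.

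Every nonterminal point of $Z$ admits arbitrarily short steps. In $K$, take a vertical step. In $\Omega$, use the intermediate value theorem and
$$
v(x-r,t-r)\le v(x,t)\le\max_{[x-r,x]}v(\cdot,t-r).
$$

Fix $\varepsilon>0$. Starting at a point of $Z$, build a polygon backward in time by the following rules, stopping at a terminal point.

* From a point of $L$, follow the direction $(-1,-1)$ until leaving $L$.
* From a point of $F$, go vertically until leaving $F$.
* From any other point, take a step of maximal duration among those of duration at most $\varepsilon$. Such a step exists by compactness.

Pieces of the first two kinds stay in $Z$ by (E). They end outside $L\cup F$, since $L$ and $F$ are disjoint and relatively open. A piece of the third kind has duration $\varepsilon$ unless it ends at a terminal point. So the polygon reaches a terminal point after finitely many pieces.

By Arzelà–Ascoli, a subsequence of these polygons converges as $\varepsilon\downarrow0$. The limit lies in $Z$, has speed in $[0,1]$, and ends at a terminal point. Pieces of the third kind stay within $2\varepsilon$ of $Q\setminus(L\cup F)$, so the limit has speed $1$ in $L$ and $0$ in $F$. This proves (C) and completes the proof of Theorem 1(1). $\square$

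**Lemma 10.** Every solution $U$ satisfies (7) in $(Q\setminus K_{\theta_U})\cap\{x\notin\partial I\}$.

*Proof.* Each point of this open set is interior to a small triangle $\Delta$ contained in the set, with base at some time $s_0$. By Lemmas 6 and 8 and Proposition 9, $U$ coincides on $\Delta$ with the canonical solution started from $U(\cdot,s_0)$. That solution satisfies (7). $\square$

## 6. Proof of Theorem 1(2) and (3)

### Part (2)

Let $U$ be a solution and $\theta=\theta_U$. By Lemma 6 and part (1), it suffices to prove inequality (1); then $U=U^{\theta_U}$. By symmetry, consider a move with $x<y$ and $\theta(x)<\infty$. Thus $v_0<b:=v_0(x)$ on $(x,y]$.

*The non-strict inequality.* Suppose that $\theta(y)>\theta(x)+(y-x)$, and choose $t_1$ with
$$
\theta(x)<t_1<\theta(y)-(y-x).
$$
In the notation of Lemma 7, $V=W\le V(0)=b$ on $[0,t_1]$. We claim that $V(t_1)=b$.

Fix $c<b$, and put
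$$
\rho=(v-c)^++(w-c)^+,\qquad j=(v-c)^+-(w-c)^+.
$$
Both functions are nonnegative. For $\theta(x)<t\le t_1$, define
$$
q(t)=\min\{z\in[x,y]:\theta(z)\ge t\},\qquad m(t)=\int_x^{q(t)}\rho(z,t)\,dz.
$$
The minimum exists by upper semicontinuity. Moreover $q(t)>x$, $q$ is nondecreasing, and $j(q(t),t)=0$.

Let $\omega$ be a modulus of continuity of $j$ on $[x,y]\times[0,t_1]$. For $\theta(x)<s<t\le t_1$, the rectangle $(x,q(s))\times(s,t)$ is disjoint from $K_\theta$. Lemma 10 and continuity give
$$
\begin{aligned}
m(t)-m(s)&\ge\int_x^{q(s)}\big(\rho(z,t)-\rho(z,s)\big)\,dz\\
&=\int_s^t\big(j(x,r)-j(q(s),r)\big)\,dr\ \ge\ -(t-s)\,\omega(t-s).
\end{aligned}
$$
Summing over fine partitions shows that $m$ is nondecreasing. Since $v(x,\theta(x))=b>c$, we have $m(t)>0$ for $t$ close to $\theta(x)$. Hence $m(t_1)>0$, so $V(t_1)>c$. This proves the claim.

So $w=b$ at some point of $[x,y]\times\{t_1\}$. The backward $w$-characteristic from this point cannot meet the wall at $y$, whose value is less than $b$. It therefore ends at time $0$ at a point of $[x,y]$ where $v_0\ge w_0=b$. That point must be $x$. Since the characteristic moves weakly to the right when run backward, it is vertical. Consequently
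$$
b=w(x,s)\le v(x,s)\le V(s)\le b\qquad(0\le s\le t_1).
$$
This gives $\theta(x)\ge t_1$, a contradiction.

*Strictness.* Suppose that $\theta(y)=\theta(x)+(y-x)$. For every $z\in(x,y]$, $x\to z$ is a move, so $\theta(z)\le\theta(x)+(z-x)$. Hence, for $\varepsilon>0$, the segment from $(x,\theta(x)+\varepsilon)$ to $(y,\theta(y)+\varepsilon)$ misses $K_\theta$. By Lemma 6, $v$ is nondecreasing along it. Letting $\varepsilon\downarrow0$ gives $v_0(x)\le v_0(y)$, a contradiction. $\square$

### Part (3)

Let $U=U^\theta$. If (T) holds and $x\in G$, then $(x,t)$ is liquid for small $t>0$. So $\theta(x)=0$.

Conversely, assume that $\theta=0$ on $G$. Suppose that the hypothesis of (T) holds at time $s$, but that a point $(x,t)$ of the open triangle is frozen.

The two backward characteristics of this point reach time $s$ at points $y\le x\le z$ of $(x_1,x_2)$ with $v(y,s)=w(z,s)$. This forces $y=x=z$. So both characteristics are vertical, and $\{x\}\times[s,t]$ is a wall.

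For $x-(t-s)\le x'<x$, Lemma 7 gives $v(x',s)\le\max_{[x',x]}w(\cdot,s)$. By hypothesis, $v(x',s)>w(\cdot,s)$ on $(x',x]$. So $v(x',s)=w(x',s)$. The mirror argument applies to the right of $x$. Thus, near $x$, the functions $v(\cdot,s)$ and $w(\cdot,s)$ coincide, and by hypothesis they are strictly decreasing.

Inversions therefore accumulate at $(x',s)$ for all $x'$ near $x$. By Lemma 5(b), $U_0=U(\cdot,s)$ near $x$, and $\{x\}\times[0,t]$ is a wall. In particular $x\in G$, so $\theta=0$ near $x$. For small $r>0$, (M) now gives
$$
v(x,r)\ge v_0(x-r)>w_0(x+r)\ge w(x,r),
$$
a contradiction. $\square$

## 7. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2.** The function $\Theta$ vanishes on the open set $G$, and $\Theta(y)\le\Theta(x)+|x-y|$ for every move $x\to y$. By continuity of the data, a move $x\to y$ remains a move when $y$ is slightly perturbed. So $\Theta$ is upper semicontinuous, and $\Theta/2$ is a delay function vanishing on $G$.

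On the other hand, (1) shows that every delay function vanishing on $G$ is at most $\Theta$. By Section 6,
$$
\theta_U\le\Theta\quad\text{for every BS solution }U. \tag{8}
$$

Suppose that $U$ is a BS solution other than the canonical one. Then (M) fails. Lemmas 5(b) and 6, together with (8), give a point $x$ with $\Theta(x)>0$ that satisfies (3), where $b=v_0(x)=w_0(x)$.

If $x$ were a point of increase, both functions would be at most $b$ just to the left of $x$, and at least $b$ just to its right. In (3) this would force $z<x<y$, which is impossible. So $x$ is not a point of increase. This proves sufficiency.

Conversely, suppose that $\Theta(x)>0$ and that $x$ is not a point of increase. By Theorem 1, $U=U^{\Theta/2}$ is a BS solution with a wall of positive height above $x$. If it satisfied (M) in $Q$, we would have
$$
v_0(x-r)\le v(x,r)=w(x,r')\le w_0(x+r')
$$
for all small $r,r'\ge0$ with $x-r,x+r'\in I$. Then $x$ would be a point of increase. So (M) fails.

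By Lemmas 5 and 6, there is $t_0>0$ such that inversions of $U$ accumulate at every time in $(0,t_0]$. For $0<\lambda<t_0$, the function $\theta_\lambda=\min(\Theta/2,\lambda)$ is a delay function vanishing on $G$. By Proposition 9, $U^{\theta_\lambda}=U$ for $t<\lambda$. For $t>\lambda$, $U^{\theta_\lambda}$ satisfies (M).

Thus, by Lemma 5(c), $\lambda$ is the supremum of the times at which inversions of $U^{\theta_\lambda}$ accumulate. These BS solutions are therefore pairwise distinct. $\square$

**Proof of Corollary 3.** Let $X$ be the set of $x\notin G$ such that $v_0(x)=w_0(x)$ and (3) holds with $b=v_0(x)$. If uniqueness fails, Lemmas 5(b) and 6 and inequality (8) show that $v_0(X)$ contains all but countably many points of an interval. So $v_0(X)$ is neither meagre nor Lebesgue null.

(a) The set of contact values is $\sigma$-compact. If it has empty interior, it is meagre, and so is its subset $v_0(X)$.

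(b) If $v_0$ or $w_0$ is nondecreasing near $x$, then (3) fails. If one of them is strictly decreasing near $x\notin\partial I$, then $x\in G$. So at all but countably many points of $X$, one of the two functions is locally $C^1$ and has derivative zero. Since $v_0=w_0$ on $X$, Sard's theorem shows that $v_0(X)$ is null.

For the counterexample, let $S\subset I$ be compact, nowhere dense and of positive measure. Put
$$
v_0(x)=w_0(x)=-|S\cap(-\infty,x]|.
$$
This function is $1$-Lipschitz, nonincreasing and nonconstant, but it is strictly decreasing on no interval. The pair $U(x,t)=U_0(x)$ satisfies (E) and (C), with vertical characteristics. It satisfies (T) vacuously. It violates (M), so it differs from the canonical BS solution. $\square$

**Remark.** By Proposition 9, the canonical solution is monotone in the data and nonexpansive in the supremum norm on backward triangles. The pair in [BS, Theorem 2.3] is constructed as a locally uniform limit of BS solutions with piecewise strictly monotone data. By Corollary 3(b) these are canonical, so the limit is canonical as well.

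## 8. Proof of Theorem 4

Burdzy and Sylvester observed that sublevel sets of $v$ and superlevel sets of $w$ annihilate each other. This is a continuum form of ballistic annihilation, for which see [BF]. We express it as a scalar conservation law.

We use Kruzhkov's estimate [Kr], which holds for Lipschitz fluxes [HR, Chapter 2]. Let $f$ be $1$-Lipschitz. Suppose that $u$ and $\tilde u$ are bounded, attain their initial values in $L^1_{\rm loc}(\mathbb R)$, and each satisfy
$$
\partial_t|u-k|+\partial_x\big[\operatorname{sgn}(u-k)(f(u)-f(k))\big]\le0\quad\text{on }\mathbb R\times(0,\infty) \tag{9}
$$
for all $k\in\mathbb R$. Then, for each $R>0$ and almost every $t$,
$$
\int_{-R}^R|u-\tilde u|(x,t)\,dx\le\int_{-R-t}^{R+t}|u-\tilde u|(x,0)\,dx.
$$

**The estimate and uniqueness.** Let $(v,w)$ be a pair as in the theorem. For $b\in\mathbb R$ put
$$
u^b=u=\mathbf 1_{\{w>b\}}-\mathbf 1_{\{v\le b\}}.
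$$
Extend $u$ by $-1$ for $x<a_1$ and by $1$ for $x>a_2$.

By dominated convergence, (W1) and (W2) hold for $\phi=\mathbf 1_{(b,\infty)}$. For this $\phi$,
$$
\phi(v)+\phi(w)=1+u,\qquad \phi(v)-\phi(w)=1-|u|.
$$
So (W1) gives $u_t-|u|_x=0$ on the whole half-plane. Equivalently,
$$
\nu:=(\partial_t+\partial_x)u^-=(\partial_t-\partial_x)u^+.
$$
By (W2), $\nu\le0$ in the interior of $Q$.

This inequality extends across the boundary. Let $\zeta(x)\in[0,1]$ be smooth, nondecreasing, and zero near $(-\infty,a_1]$. On $\{x<a_2\}$,
$$
(\partial_t-\partial_x)(\zeta u^+)=\zeta\nu-\zeta'u^+\le0.
$$
Let $\zeta$ tend to $\mathbf 1_{(a_1,\infty)}$. Since $u^+=0$ for $x<a_1$, we get $\nu\le0$ on $\{x<a_2\}$. The mirror argument, using $u^-$, gives $\nu\le0$ on $\{x>a_1\}$.

Take $f(u)=-|u|$. Since $u\in\{-1,0,1\}$ and $u_t+f(u)_x=0$, the left side of (9) equals $2(1-|k|)^+\nu$. So (9) holds. The initial value of $u^b$ is attained in $L^1_{\rm loc}$ whenever $\{v_0=b\}$ and $\{w_0=b\}$ are null, which excludes only countably many $b$.

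For two pairs we have, pointwise on $Q$,
$$
\int_{\mathbb R}|u^b-\tilde u^b|\,db=|v-\tilde v|+|w-\tilde w|.
$$
Outside $Q$, $u^b=\tilde u^b$. Integrating Kruzhkov's estimate over $b$ gives (2) for almost every $t$, and then for every $t$ by continuity. Uniqueness follows.

**Existence.** A canonical solution satisfies (W2) by (M). It satisfies (W1) by (7), because the flux $\phi(v)-\phi(w)$ is continuous and vanishes on $\partial I$.

Admissible data are dense among all pairs $v_0\ge w_0$ in $L^1_{\rm loc}(I)$. By (2), the canonical solutions for an approximating sequence are Cauchy in $C([0,\infty);L^1_{\rm loc}(I))$. The constraint $v\ge w$ and conditions (W1) and (W2) pass to the limit. $\square$

## References

[BaS] G. Barles and P. E. Souganidis, *Convergence of approximation schemes for fully nonlinear second order equations*, Asymptotic Anal. 4 (1991), 271–283.

[BF] V. Belitsky and P. A. Ferrari, *Invariant measures and convergence for cellular automaton 184 and related processes*, arXiv:math/9811103.

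[BHS] K. Burdzy, J. G. Hoskins and S. Steinerberger, *From pinned billiard balls to partial differential equations*, arXiv:2209.01503.

[BMS] J.-F. Babadjian, C. Mifsud and N. Seguin, *Relaxation approximation of Friedrichs' systems under convex constraints*, arXiv:1505.07957.

[BO] K. Burdzy and A. J. Ostaszewski, *Freezing in space-time: a functional equation linked with a PDE system*, J. Math. Anal. Appl. 524 (2023), 127018.

[BS] K. Burdzy and J. Sylvester, *Coupled transport equations with freezing*, arXiv:2406.02707.

[DHM] B. Djehiche, S. Hamadène and M.-A. Morlais, *Viscosity solutions of systems of variational inequalities with interconnected bilateral obstacles*, arXiv:1211.4991.

[DLS] B. Després, F. Lagoutière and N. Seguin, *Weak solutions to Friedrichs systems with convex constraints*, Nonlinearity 24 (2011), 3055–3081.

[HR] H. Holden and N. H. Risebro, *Front Tracking for Hyperbolic Conservation Laws*, 2nd ed., Springer, 2015.

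[Kn] D. E. Knuth, *The Art of Computer Programming*, Vol. 3, §5.3.4, Addison-Wesley.

[Kr] S. N. Kruzhkov, *First order quasilinear equations in several independent variables*, Math. USSR-Sb. 10 (1970), 217–243.
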